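# Prime decomposition does not depend on the number of operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Niemiec proved a prime decomposition theorem for $N$-tuples of closed operators and classified ideals of tuples up to additive bijections. He asked whether the classes of $N$-tuples and $N'$-tuples admit an isomorphism that respects prime decompositions. We prove that they do, by a Borel correspondence commuting with all direct integrals. Using the recent solution of the generator problem, we also keep the Hilbert space, all intertwiners and the generated von Neumann algebra unchanged, even for infinite tuples. Finally, we show that it is independent of ZFC whether Niemiec's invariants classify continuous ideals together with their prime decompositions.

## 1. Background and results

For $1\le N\le\infty$, let $\mathrm{CDD}_N(H)$ be the set of $N$-tuples of closed densely defined operators in a Hilbert space $H$. For $N=\infty$ these are sequences. Put
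$$\operatorname{Hom}(S,T)=\{X\text{ bounded}: XS_j\subset T_jX,\ X^*T_j\subset S_jX^*\text{ for all }j\}.$$
Let $W'(T)=\operatorname{Hom}(T,T)$, and let $W''(T)$ be its commutant. Let $\mathcal C_N$ be the class of unitary equivalence classes of $N$-tuples.

Write $H_n=\mathbb C^n$ and $H_\infty=\ell^2$. The transform $\mathfrak b(T)=T(1+|T|)^{-1}$ makes each $\mathrm{CDD}_N(H_n)$ a standard Borel space.

We recall the terminology of [N1], where $N$ is finite.

- A *prime* is a tuple on a nonzero separable space for which $W'(T)$ is $\mathbb C$, a II$_1$ factor or a type III factor. These are the atoms, semiprimes and fractals of [N1].
- A measurable field is *regular* if its integrals over disjoint sets are disjoint, that is, have no nonzero intertwiner.
- An *ideal* is a nonempty subclass of $\mathcal C_N$ closed under direct sums and direct summands.
- An *isomorphism* of ideals is a bijection preserving direct sums. A *t-isomorphism* also preserves the types I$_n$ ($1\le n\le\infty$), II$_1$, II$_\infty$, III of $W''(T)$.

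The Prime Decomposition Theorem [N1, Thm 22.14] writes every tuple, essentially uniquely, as a regular continuous sum $\boxplus_x\, m(x)\odot P_x$ of primes with multiplicities. The classification theorem [N1, Thms 23.4, 23.6] classifies ideals by cardinal invariants, and shows that all the $\mathcal C_N$ are t-isomorphic.

The isomorphisms constructed there need not respect prime decompositions. Niemiec therefore introduced two further notions [N1, §24.C]. An ideal is *continuous* if a tuple belongs to it exactly when almost all primes occurring in its decomposition do. An isomorphism $\Psi$ of continuous ideals is a *p-isomorphism* if it carries every prime decomposition $\boxplus\, m(x)\odot P_x$ to a prime decomposition $\boxplus\, m(x)\odot\Psi(P_x)$, and likewise for $\Psi^{-1}$. He asked:

> Are $\mathcal C_N$ and $\mathcal C_{N'}$ p-isomorphic?

### Previous results

The best result on this question known to me is Niemiec's [N2]: the tuples for which $W''(T)$ is *finite of type I* form an ideal p-isomorphic to the ideal of unitary operators.

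The classical "wildness" constructions [OS] encode tuples by single operators. They are not surjective, and they replace $W''(T)$ by a matrix algebra over it.

For irreducible representations, Thomas [T] proved that the unitary equivalence relations for $\mathbb F_2$ and $\mathbb F_\infty$ are Borel bireducible. Lupini [L] proved that the spectra of all separable nuclear non-type-I C\*-algebras are Borel-definably isomorphic. He also proved that the quotient-measurable form of Dixmier's problem on spectra is independent of ZFC.

Finally, the generator problem was solved in the preprint [O, Thm 1.2]. The result is recovered in [ELN].

> **(GT)** Every II$_1$ factor with separable predual is generated by two self-adjoint elements.

Generators cannot in general be chosen continuously in families [H].

### New results

Say that $\Psi:\mathcal C_N\to\mathcal C_{N'}$ *commutes with direct integrals* if there is a Borel map
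$$G:\bigsqcup_n\mathrm{CDD}_N(H_n)\to\bigsqcup_n\mathrm{CDD}_{N'}(H_n)$$
such that $\Psi[T]=[G(T)]$ and
$$\Psi\Big[\int^\oplus T_s\,d\mu(s)\Big]=\Big[\int^\oplus G(T_s)\,d\mu(s)\Big]$$
for every Borel field over a standard measure space, regular or not.

**Theorem A.** For all finite $N,N'$ there is a t-isomorphism $\Psi:\mathcal C_N\to\mathcal C_{N'}$ such that $\Psi$ and $\Psi^{-1}$ commute with direct integrals. It is a p-isomorphism.

**Theorem B.** Let $1\le N,N'\le\infty$. There are bijections $F:\mathrm{CDD}_N(H)\to\mathrm{CDD}_{N'}(H)$, one for each Hilbert space $H$, with the following properties.

1. $\operatorname{Hom}(F(S),F(T))=\operatorname{Hom}(S,T)$ for all tuples $S,T$, on any two spaces. In particular $W''(F(T))=W''(T)$ and $F(\bigoplus T_i)=\bigoplus F(T_i)$.
2. The induced bijection $\mathcal C_N\to\mathcal C_{N'}$ and its inverse commute with direct integrals.

Property 2 says that $F$ is Borel up to unitary equivalence. We do not claim that $F$ itself is Borel.

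Call a separable unital C\*-algebra *wild* if it has $M_k(C^*(\mathbb F_2))$ as a quotient for some finite $k$.

**Theorem C.** For wild $A$ and $B$ the following are equivalent.

1. For each finite $n$, they have the same number of classes of $n$-dimensional irreducible representations.
2. $A^{**}\cong B^{**}$.
3. There is an isomorphism $\alpha:B^{**}\to A^{**}$ such that the correspondence of representations $\pi\mapsto\pi\circ\alpha$ and its inverse commute with direct integrals.

For example, these conditions hold for the full C\*-algebras of any two countable groups that surject onto $\mathbb F_2$.

**Theorem D.** Consider ideals of tuples of finite lengths.

1. Assume $\operatorname{add}(\mathrm{null})=\mathfrak c$, which follows from CH or from Martin's axiom. Then two continuous ideals are p-isomorphic if and only if they are isomorphic. If they are t-isomorphic, the p-isomorphism can be chosen to be a t-isomorphism.
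2. Assume $\operatorname{non}(\mathrm{null})<\operatorname{cov}(\mathrm{null})$, which holds in the random real model. Then the continuous ideals of type I $N$-tuples and of unitary operators are isomorphic but not p-isomorphic.

So it is independent of ZFC whether the invariants of [N1] classify continuous ideals up to p-isomorphism. It is also independent of ZFC whether "finite" can be dropped from the theorem of [N2]. See [BJ] for the cardinal invariants and the models.

Theorems A and D do not use (GT). Theorems B and C do. This is unavoidable, since Theorem B(1) with $N=\infty$ and $N'=1$ implies (GT).

Cantor–Bernstein arguments are a known tool for comparing spectra (see [L]). We use one at the level of biduals. The main work is to choose generators of II$_1$ factors in a Borel way, and then to lift this choice to a functional calculus defined on all representations.

## 2. A Schröder–Bernstein theorem for biduals

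The letters $A,B,C$ denote separable C\*-algebras. Representations are nondegenerate and are identified with their normal extensions to the bidual.

Let $\Sigma(A)\subset A^{**}$ be Davies' envelope [D]: the smallest set containing $A$ and closed under $\sigma$-weak limits of sequences. We use three standard facts.

**(S1)** $\Sigma(A)$ is a C\*-algebra containing $1$. It is closed under bounded Borel functional calculus, polar decomposition and countable joins of projections. It contains the central support $c(x)$ of each of its elements. Indeed, $c(x)$ is the support of $\sum 2^{-j}a_j^*x^*xa_j$, where $(a_j)$ is dense in the unit ball of $A$.

**(S2)** A normal linear map $A^{**}\to B^{**}$ that sends $A$ into $\Sigma(B)$ sends $\Sigma(A)$ into $\Sigma(B)$.

**(S3)** For $x\in\Sigma(A)$, the map $\pi\mapsto\pi(x)$ is Borel on $\operatorname{Rep}(A,H_n)$, and $(\int^\oplus\pi_s)(x)=\int^\oplus\pi_s(x)$.

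For (S2) and (S3), observe that the elements with the stated property form a sequentially closed set containing $A$.

Let $Z(A)$ be the $\sigma$-complete Boolean algebra of central projections of $A^{**}$ that lie in $\Sigma(A)$.

**Definition.** Let $p\in Z(A)$ and $q\in Z(B)$. A \*-isomorphism $\alpha:qB^{**}\to pA^{**}$ is *strict* if $\alpha(q\Sigma(B))=p\Sigma(A)$. It is *admissible* if there is a sequence $v_i\in pA^{**}$ with
$$\sum_i v_i^*v_i=p,\qquad v_i\,\alpha(qb)\,v_j^*\in\Sigma(A)\quad(b\in B;\ i,j\ge1),\tag{1}$$
and $\alpha^{-1}$ has the corresponding property.

By (S2), (1) then holds for all $b\in\Sigma(B)$. Strict isomorphisms are admissible.

Write $(A,p)\simeq(B,q)$ if an admissible isomorphism exists. Write $(A,p)\preceq(B,q)$ if $(A,p)\simeq(B,q')$ for some $q'\le q$ in $Z(B)$. Let $\mathcal K$ be the algebra of compact operators on $\ell^2$.

**Lemma 1.**

(a) Compositions and countable orthogonal sums of admissible isomorphisms are admissible. If $\alpha$ is admissible and $z\le q$ lies in $Z(B)$, then $\alpha(z)\in Z(A)$ and $\alpha|_{zB^{**}}$ is admissible.

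(b) If $(A,p)\preceq(B,q)\preceq(A,p)$, then $(A,p)\simeq(B,q)$.

(c) If $A$ is an ideal or a quotient of $B$, then $(A,1)\preceq(B,1)$.

(d) If $pA^{**}$ is properly infinite, then $(A,p)\simeq(A\otimes\mathcal K,p\otimes1)$.

*Proof.* (a) If $(v_i)$ works for $\alpha$ and $(w_k)$ for $\beta$, then $(v_i\alpha(w_k))_{i,k}$ works for $\alpha\beta$. For a sum, take the union of the sequences.

The projection $\alpha(z)$ is the join of the central supports of the elements $v_i\alpha(z)v_i^*\in\Sigma(A)$, so it lies in $Z(A)$. The sequence $(\alpha(z)v_i)$ works for the restriction. Inverses are treated in the same way.

(b) Let $\iota:pA^{**}\to q'B^{**}$ and $\kappa:qB^{**}\to p'A^{**}$ be admissible, with $q'\le q$ and $p'\le p$. By (a), the orthogonal sum
$$z=\sum_{n\ge0}(\kappa\iota)^n(p-p')$$
lies in $Z(A)$. Moreover $\kappa^{-1}(p-z)=q-\iota(z)$. Use $\iota$ on $z$ and $\kappa^{-1}$ on $p-z$.

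(c) Let $I$ be an ideal of $B$, with a sequential approximate unit increasing to $z$. Then $z\in Z(B)$ and $zB\subset\Sigma(I)$. By (S2), the canonical isomorphisms $I^{**}\cong zB^{**}$ and $(B/I)^{**}\cong(1-z)B^{**}$ are strict.

(d) Choose isometries $s_1,s_2,\dots$ of $pA^{**}$ with $\sum s_is_i^*=p$. Define an isomorphism
$$\alpha:pA^{**}\bar\otimes B(\ell^2)\to pA^{**},\qquad \alpha([x_{ij}])=\sum s_ix_{ij}s_j^*.$$
Since $s_i^*\alpha(x)s_j=x_{ij}$, the sequence $(s_i^*)$ works for $\alpha$. The single isometry $w=\sum s_i\otimes e_{1i}$ works for $\alpha^{-1}$, because $w\alpha^{-1}(a)w^*=a\otimes e_{11}$. ∎

**Lemma 2.** Let $\alpha:B^{**}\to A^{**}$ be admissible. There are Borel maps $G:\operatorname{Rep}(A,H_n)\to\operatorname{Rep}(B,H_n)$ such that $G(\pi)\cong\pi\circ\alpha$ and
$$\Big(\int^\oplus\pi_s\Big)\circ\alpha\cong\int^\oplus G(\pi_s)$$
for every Borel field $(\pi_s)$.

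*Proof.* The column $V_\pi=(\pi(v_i))_i$ is an isometry $H\to H\otimes\ell^2$. For $b\in\Sigma(B)$ put
$$\tilde\pi(b)=V_\pi\,\pi(\alpha(b))\,V_\pi^*=\big[\pi(v_i\alpha(b)v_j^*)\big]_{i,j}.$$
The restriction of $\tilde\pi$ to the range of $\tilde\pi(1)$ is equivalent to $\pi\circ\alpha$. By (1) and (S3), $\tilde\pi(b)$ is a Borel function of $\pi$ and commutes with direct integrals.

Gram–Schmidt gives isometries $U_\pi$ of $H_n$ onto the range of $\tilde\pi(1)$ that depend on $\pi$ in a Borel way. Put $G(\pi)=U_\pi^*\tilde\pi(\cdot)U_\pi$. ∎

The next lemma is an analogue of Kuratowski's extension theorem for Borel isomorphisms.

**Lemma 3.** Let $e\in A^{**}$ and $f\in B^{**}$ be arbitrary central projections. Let $\gamma:fB^{**}\to eA^{**}$ be a \*-isomorphism with
$$\gamma(fB)\subset e\Sigma(A),\qquad\gamma^{-1}(eA)\subset f\Sigma(B).$$
Then there are $p\in Z(A)$ and $q\in Z(B)$, with $p\ge e$ and $q\ge f$, and a strict isomorphism $qB^{**}\to pA^{**}$.

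*Proof.* Let $A_0,B_0$ be countable dense $\mathbb Q[i]$-\*-subalgebras. For $b\in B_0$ choose $\varphi_0(b)\in\Sigma(A)$ with $e\varphi_0(b)=\gamma(fb)$. The countably many elements
$$\varphi_0(\lambda b+b')-\lambda\varphi_0(b)-\varphi_0(b'),\qquad \varphi_0(bb')-\varphi_0(b)\varphi_0(b'),$$
$$\varphi_0(b^*)-\varphi_0(b)^*,\qquad (|\varphi_0(b)|-\|b\|)_+$$
lie in $\Sigma(A)$ and are annihilated by $e$. Multiply $\varphi_0$ by the complement of the join of their central supports.

The result is a contractive \*-homomorphism. It extends to a normal \*-homomorphism $\varphi:B^{**}\to A^{**}$ with $\varphi(\Sigma(B))\subset\Sigma(A)$ and $e\varphi(x)=\gamma(fx)$ for all $x$. Construct $\psi:A^{**}\to B^{**}$ from $\gamma^{-1}$ in the same way. Put
$$p=1-\bigvee_{a\in A_0}c(\varphi\psi(a)-a),\qquad q=1-\bigvee_{b\in B_0}c(\psi\varphi(b)-b).$$
Then $e\le p\in Z(A)$ and $f\le q\in Z(B)$. By normality, $p\,\varphi\psi(x)=px$ on $A^{**}$ and $q\,\psi\varphi(y)=qy$ on $B^{**}$.

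Taking $x=\varphi(b)$ shows that the normal homomorphism $p\varphi$ kills $\psi\varphi(b)-b$. Hence it kills $1-q$. Likewise $q\psi$ kills $1-p$. So $p\varphi$ and $q\psi$ are mutually inverse isomorphisms between $qB^{**}$ and $pA^{**}$, and they are strict. ∎

## 3. Fields of finite factors

In this section $A$ and $B$ are unital. The extreme tracial states form a standard Borel space $\partial T(A)$. For $\tau\in\partial T(A)$, let $\pi_\tau$ be the GNS representation and let $\mathcal M_\tau=\pi_\tau(A)''$. This is a finite factor, whose trace we also denote by $\tau$.

For $1\le n\le\infty$ put $X_n(A)=\{\tau:\dim\mathcal M_\tau=n^2\}$. These sets are Borel, as one sees from ranks of Gram matrices.

Let $X\subset\partial T(A)$ be Borel. The $\pi_\tau$ are pairwise disjoint, so they identify a central summand $e_XA^{**}$ with the bounded product $\prod_{\tau\in X}\mathcal M_\tau$. Call an element $y=(y_\tau)$ of this product a *Borel section* if $\tau\mapsto\tau(y_\tau\pi_\tau(a))$ is Borel for every $a\in A$.

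For such $y$, the function $\|y_\tau-\pi_\tau(a)\|_2$ is Borel, being a countable supremum of Borel functions. Bounded pointwise $\|\cdot\|_2$-limits of sequences of Borel sections are Borel sections.

Fix a countable dense subset $D$ of the self-adjoint unit ball of $A$.

**Lemma 4.** The Borel sections are exactly the elements of $e_X\Sigma(A)$.

*Proof.* Elements of $\Sigma(A)$ give Borel sections, by sequential closure. We prove the converse in three steps.

*Step 1: comparison.* Let $P_0,Q_0\in\Sigma(A)$ be projections, and let $(a_j)$ be dense in $A$. Recursively let $w_j$ be the polar part of $Q_{j-1}a_jP_{j-1}$, and put
$$P_j=P_{j-1}-w_j^*w_j,\qquad Q_j=Q_{j-1}-w_jw_j^*.$$
Then $Q_ja_jP_j=0$, so the limits satisfy $Q_\infty AP_\infty=0$. Also $w=\sum w_j\in\Sigma(A)$ is a partial isometry from $P_0-P_\infty$ onto $Q_0-Q_\infty$.

In each factor $\mathcal M_\tau$, at least one of $P_\infty,Q_\infty$ vanishes. Hence
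$$\tau(P_0)>\tau(Q_0)\iff\pi_\tau(c(P_\infty))=1.$$
If $\tau(P_0)=\tau(Q_0)$, then $\pi_\tau(w)$ implements an equivalence of $\pi_\tau(P_0)$ and $\pi_\tau(Q_0)$.

*Step 2: Borel sets lift to central projections.* The sets $\{\tau\in X:\pi_\tau(z)=1\}$, for $z\in Z(A)$, form a $\sigma$-algebra $\mathcal S$.

Let $P\in\Sigma(A)$ be a projection. Apply Step 1 in $M_s(A)$ to $P\otimes1$ and $1\otimes E$, where $E\in M_s$ is a projection of rank $r$. This shows that $\{\tau:\tau(P)>r/s\}\in\mathcal S$. By the spectral theorem, $\tau\mapsto\tau(a)$ is $\mathcal S$-measurable for all $a\in A$. So $\mathcal S$ contains every Borel subset of $X$.

It follows that a countable Borel partition of $X$ lifts to orthogonal projections in $Z(A)$.

*Step 3: lifting.* It suffices to lift a Borel section $y$ of self-adjoint contractions. For each $n$ and $\tau$, take the first $d\in D$ with $\|\pi_\tau(d)-y_\tau\|_2\le4^{-n}$. One exists by Kaplansky's density theorem. By Step 2 these choices patch together to a self-adjoint contraction $b_n\in\Sigma(A)$ with
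$$\|\pi_\tau(b_n)-y_\tau\|_2\le4^{-n}\qquad(\tau\in X).$$

Let $r_n=1_{(2^{-n},\infty)}(|b_{n+1}-b_n|)$. Then $\tau(r_n)\le4^{1-n}$. So the projections $g_m=1-\bigvee_{n\ge m}r_n$ increase to a projection $g\in\Sigma(A)$ with $\pi_\tau(g)=1$ for all $\tau\in X$.

For $n\ge m$ we have $\|(b_{n+1}-b_n)g_m\|\le2^{-n}$. Therefore the bounded sequence $b_ng$ converges strongly in $A^{**}$. Its limit lies in $\Sigma(A)$ and lifts $y$. ∎

In particular, the Borel sections form a C\*-algebra closed under Borel functional calculus of self-adjoint elements.

**Lemma 5.** For $\tau\in X$ let $\rho_\tau:B\to\mathcal M_\tau$ be a unital \*-homomorphism with weakly dense range. Suppose that each $(\rho_\tau(b))_\tau$ is a Borel section, and that $\tau\mapsto\tau'=\tau\circ\rho_\tau$ is injective, with image $X'$. Then there is a strict isomorphism $qB^{**}\to pA^{**}$ with $p\ge e_X$ and $q\ge e_{X'}$.

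*Proof.* Each $\tau'$ is extreme, and $\rho_\tau$ induces an isomorphism $\gamma_\tau:\mathcal M_{\tau'}\to\mathcal M_\tau$. By the Lusin–Souslin theorem, $X'$ is Borel and $\tau'\mapsto\tau$ is Borel.

The isomorphism $\gamma=\prod\gamma_\tau$ maps elements of $B$ to Borel sections. Its inverse maps elements of $A$ to Borel sections, because
$$\tau'\big(\gamma_\tau^{-1}(\pi_\tau(a))\,\pi_{\tau'}(b)\big)=\tau\big(\pi_\tau(a)\rho_\tau(b)\big).$$
Apply Lemmas 4 and 3. ∎

We will combine Lemma 5 with the following observation.

**(†)** If $p\in Z(A)$ and $p\ge e_{X_n(A)}$, then $p$ dominates the type I$_n$ part of $A^{**}$ when $n<\infty$, and the type II$_1$ part when $n=\infty$.

Otherwise, a normal tracial state on that part of $(1-p)A^{**}$ gives a representation $\pi$ of that type, on a separable space, with $\pi(p)=0$. In its central decomposition $\int^\oplus\pi_s$, almost every $\pi_s$ is quasi-equivalent to some $\pi_\tau$ with $\tau\in X_n(A)$. Thus $\pi_s(p)=1$ almost everywhere, contradicting (S3).

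For finite $n$, let $f_n(A)$ be the unit of the type I$_n$ part of $A^{**}$. Let $I_n$ be the common kernel of the irreducible representations of dimension at most $n$. By the standard theory of subhomogeneous algebras, $f_1(A)+\dots+f_n(A)$ is the unit of $(A/I_n)^{**}$. So each $f_n(A)$ lies in $Z(A)$, as does $f(A)=\sum_n f_n(A)$.

**Proposition 6.** Suppose that, for each finite $n$, $A$ and $B$ have the same number of classes of $n$-dimensional irreducible representations. Then $f(A)A^{**}$ and $f(B)B^{**}$ are strictly isomorphic.

*Proof.* Fix $n$ and a Borel bijection $\tau\mapsto\tau'$ of $X_n(A)$ onto $X_n(B)$.

The map $\sigma\mapsto\operatorname{tr}\circ\,\sigma$, from irreducible representations on $\mathbb C^n$ onto $X_n(A)$, is Borel with compact fibres. It therefore has a Borel section $\tau\mapsto\sigma_\tau$ [K, Thm 18.18]. The same holds for $B$.

Identify $\mathcal M_\tau$ with $M_n$ by means of $\sigma_\tau$, and apply Lemma 5 to $\rho_\tau=\sigma_{\tau'}$. By (†), the resulting isomorphism restricts to a strict isomorphism of the type I$_n$ parts. Now sum over $n$. ∎

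The rest of this section uses (GT). The next lemma is a standard perturbation argument; compare [DSSW].

**Lemma 7.** In a II$_1$ factor $\mathcal M$ with separable predual, generating pairs are $\|\cdot\|_2$-dense among pairs of self-adjoint contractions.

*Proof.* Let $x,y$ be self-adjoint with norms less than $1$. Work in a maximal abelian subalgebra containing $x$. For large $m$, we can approximate $x$ in $\|\cdot\|_2$ by $\sum_{j=1}^m\lambda_je_j$, where the $e_j$ are orthogonal projections of trace $1/m$ and the $\lambda_j\in(-1,1)$ are distinct. Then $y_0=(1-e_1)y(1-e_1)$ approximates $y$.

By (GT), choose self-adjoint generators $a,b$ of $e_1\mathcal Me_1$. Choose partial isometries $u_j$ from $e_j$ onto $e_1$. Put
$$x'=\sum_j\lambda_je_j+\varepsilon a,\qquad y'=y_0+\varepsilon\Big(b+\sum_{j\ge2}(u_j+u_j^*)\Big).$$
For small $\varepsilon>0$ these are contractions, and the $e_j$ are spectral projections of $x'$. The von Neumann algebra they generate contains $a$, $\varepsilon b=e_1y'e_1$ and $\varepsilon u_j=e_1y'e_j$. So it equals $\mathcal M$. ∎

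**Proposition 8.** Let $C$ be the universal unital C\*-algebra on three self-adjoint contractions, and let $k\ge1$. There is $p\in Z(A)$ that dominates the type II$_1$ part of $A^{**}$ and satisfies $(A,p)\preceq(M_k(C),1)$.

*Proof.* All sections are over $X=X_\infty(A)$.

*Matrix units.* Let $R$ be a Borel section of projections, and let $t$ be a Borel function with $0<t(\tau)\le\tau(R_\tau)$. At each $\tau$, the Borel sections $1_{(1/2,\infty)}(RdR)$, $d\in D$, are $\|\cdot\|_2$-dense among the subprojections of $R_\tau$. Choose the first whose trace lies in $(t(\tau)/2,t(\tau))$. This gives a Borel section $R'\le R$.

Repeat with $R-R'$ and $t(\tau)-\tau(R'_\tau)$, and so on. The sum is a Borel subprojection of $R$ with trace exactly $t$.

Thus $1$ is a sum of $k$ Borel sections of projections of trace $1/k$. Lift these to projections in $\Sigma(A)$ and apply Step 1 of Lemma 4. We obtain Borel matrix units $(e_{ij})_{i,j\le k}$. Hence $\mathcal M_\tau=M_k(\mathcal N_\tau)$, where $\mathcal N_\tau=e_{11}\mathcal M_\tau e_{11}$.

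*Generators.* The countable set of Borel sections $D'=e_{11}De_{11}$ is pointwise $\|\cdot\|_2$-dense in the self-adjoint unit ball of $\mathcal N_\tau$. List it as $(c_m)_{m\ge1}$, with each element occurring infinitely often.

On pairs, use the maximum of the two $\|\cdot\|_2$-norms. Each noncommutative polynomial $P$ in two variables over $\mathbb Q[i]$ has a Lipschitz constant $L(P)$ on pairs of contractions, independent of $\tau$.

Put $d_0=(0,0)$ and $r_0=1$. At each $\tau$, recursively choose the first triple $(d_m,P_m,r_m)$, with $d_m\in D'\times D'$ and $r_m\in\mathbb Q\cap(0,2^{-m})$, such that
$$\|d_m-d_{m-1}\|_2+r_m<r_{m-1},\qquad \|P_m(d_m)-c_m\|_2+L(P_m)r_m<2^{-m}.$$
Such a triple exists. By Lemma 7, take a generating pair within $r_{m-1}/2$ of $d_{m-1}$. Take a polynomial in that pair within $2^{-m-1}$ of $c_m$. Then take $d_m$ close to the pair and $r_m$ small.

Each choice is made from a countable set by Borel conditions. So the $d_m$ converge pointwise to a pair $y=(y_1,y_2)$ of Borel sections of self-adjoint contractions, with $\|y-d_m\|_2\le r_m$. Hence $\|P_m(y)-c_m\|_2<2^{-m}$ for all $m$. Therefore $y$ generates $\mathcal N_\tau$ at every $\tau$.

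*Conclusion.* Fix a Borel injection $h:X\to[0,1]$. Send the three generators of $C$ to $y_1,y_2,h(\tau)e_{11}\in\mathcal N_\tau$. This defines $\rho_\tau:M_k(C)\to\mathcal M_\tau$ with weakly dense range. The trace $\tau\circ\rho_\tau$ determines $h(\tau)$, and hence $\tau$. Apply Lemma 5 and (†). ∎

## 4. Proof of Theorem C

We recall a classical construction (compare [OZ, OS]). Let a unital algebra $E$ be generated by $1$ and elements $0\le c_j\le1$. Put
$$x=\sum_j4^{-j}(2+c_j)\otimes e_{jj},\qquad y=\sum_j2^{-j}\,1\otimes(e_{j,j+1}+e_{j+1,j}).$$
The diagonal entries of $x$ have spectra in disjoint intervals. So $x$ and $y$ generate $M_m(E)$ if there are $m$ elements $c_j$, and $E\otimes\mathcal K$ if there are infinitely many.

Let $A_N$ be the universal unital C\*-algebra on $N$ contractions. A unital algebra generated by two self-adjoint elements is a quotient of $C^*(\mathbb F_2)$ and of every $A_N$. This has three consequences.

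- If $B$ is wild and $E$ is unital and finitely generated, then some $M_k(E)$ is a quotient of $B$.
- Every $A_N$, $1\le N\le\infty$, is wild.
- For finite $N$, the algebra $M_{2N}(A_N)$ is a quotient of every $A_{N'}$.

In Theorem C, the implications $3\Rightarrow2\Rightarrow1$ are clear. Assume condition 1.

Let $C$ be as in Proposition 8, and let $E$ be the unitization of $A\otimes\mathcal K$. Then $C\oplus E$ is finitely generated. So $M_k(C)\oplus M_k(E)$ is a quotient of $B$ for some $k$. Take $p$ from Proposition 8 for this $k$, and put
$$p_1=p(1-f(A)),\qquad p_2=(1-p)(1-f(A)).$$

We have $(A,p_1)\preceq(M_k(C),1)$. The algebra $p_2A^{**}$ has no nonzero finite summand. Also $A\otimes\mathcal K\cong M_k(A\otimes\mathcal K)$ is an ideal of $M_k(E)$. Lemma 1(c) and (d) therefore give
$$(A,p_2)\simeq(A\otimes\mathcal K,p_2\otimes1)\preceq(M_k(E),1).$$
Adding these embeddings, we get $(A,1-f(A))\preceq(B,1)$. The image has no finite type I summand, so it lies under $1-f(B)$.

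By symmetry and Lemma 1(b), $(A,1-f(A))\simeq(B,1-f(B))$. Proposition 6 now gives $(A,1)\simeq(B,1)$. Lemma 2, applied in both directions, gives condition 3. ∎

## 5. Proofs of Theorems A and B

### Tuples as representations

Fix a Borel bijection $\beta:[0,1)\to[0,1]$ with $\beta(0)=0$. For a closed densely defined operator with polar decomposition $T=V|T|$, put
$$\kappa(T)=V\beta\big(|T|(1+|T|)^{-1}\big).$$
Then $\kappa$ is a bijection onto the set of all contractions. It preserves direct sums, the polar part, and the von Neumann algebra generated by the spectral projections of the modulus. Hence it preserves $W'$. Since $\operatorname{Hom}(S,T)$ is a corner of $W'(S\oplus T)$, it preserves all intertwiner spaces.

Each of $\kappa(T)$ and $\mathfrak b(T)$ is obtained from the other by evaluating a fixed element of $\Sigma(A_1)$. The transform $\mathfrak b$ commutes with direct integrals [N1, Prop. 20.1]. By (S3), $\kappa$ is a Borel isomorphism commuting with direct integrals.

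Applying $\kappa$ coordinatewise, we identify $\mathrm{CDD}_N(H)$ with $\operatorname{Rep}(A_N,H)$.

Each $A_N$ has $\mathfrak c$ classes of irreducible representations in every finite dimension. For example, take the first operator to be a scalar, or a positive multiple of a nilpotent Jordan block, and the others to be zero.

**Proof of Theorem B.** Theorem C gives $\alpha:A_{N'}^{**}\to A_N^{**}$. Put $F(\pi)=\pi\circ\alpha$. This is a bijection on each Hilbert space. Two representations have the same intertwiners as their normal extensions, which gives property 1. Property 2 is condition 3 of Theorem C. ∎

### Facts about primes

From now on tuples have finite length. We use the following results of [N1]. A field of equivalence classes is *integrable* if it has Borel representatives off a null set.

**(P1)** Two primes $P,Q$ are either disjoint or *proportional*, meaning $Q=t\odot P$. For semiprimes $t\in(0,\infty)$ is unique; otherwise $Q=P$ and we take $t=1$. On representatives, proportionality is a Borel relation and $t$ is a Borel function. The primes of each type form a Borel set. [§§17, 19, especially Lemmas 19.4, 19.7]

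**(P2)** A regular field of primes has a conull Borel restriction whose values are pairwise disjoint and which is regular for every probability measure. The diagonal algebra of a regular integral of primes is the centre of $W''$. Rescaling semiprimes by a positive Borel function preserves integrability and regularity. [Props 20.4, 20.6, Lemma 20.8]

**(P3)** A *covering* is a regular field $P$ of primes over a direct sum of standard measure spaces. A family of regular fields of primes, any two of which have disjoint values off null sets, combines into a covering. The map $m\mapsto\boxplus\, m\odot P$ is an additive bijection from multiplicity functions, modulo null sets, onto the ideal generated by $\boxplus\, P$. It is determined by its values on indicator functions together with its compatibility with countable sums, cardinal multiples and direct sum decompositions of the measure space. [Lemmas 20.10, 22.12; Prop. 22.4; Thm 22.5; Remark 22.8]

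**(P4)** An additive bijection of ideals is an isomorphism. It preserves disjointness, the three kinds of primes, and the types I, II, III. [Thm 23.4 and the comments after it]

**Lemma 9.** Let $\Psi$ be an isomorphism of continuous ideals. Suppose that for every regular field $(Q_y)$ of primes in its domain, over a standard measure space, the field $(\Psi(Q_y))$ is integrable and
$$\Psi\Big(\int^\oplus Q_y\Big)=\int^\oplus\Psi(Q_y).$$
Suppose the same for $\Psi^{-1}$. Then $\Psi$ is a p-isomorphism.

*Proof.* The hypothesis applies to restrictions of $(Q_y)$ to Borel sets, and $\Psi$ preserves disjointness. So $(\Psi(Q_y))$ is regular. Thus $\Psi$ carries a covering $P$ to a covering $\Psi P$.

The maps $m\mapsto\Psi(\boxplus\, m\odot P)$ and $m\mapsto\boxplus\, m\odot\Psi P$ agree on indicator functions. Since $\Psi$ preserves all direct sums, both maps have the compatibility properties in (P3). So they are equal. The same argument applies to $\Psi^{-1}$. ∎

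**Proof of Theorem A, without (GT).** Put $A=A_N$ and $B=A_{N'}$. Identify the centre of $A^{**}$ with that of $(A\otimes\mathcal K)^{**}$, and similarly for $B$.

The quotient map $B\to M_{2N}(A)$ and Lemma 1(c) give $(A\otimes\mathcal K,1)\preceq(B\otimes\mathcal K,1)$. The induced map $z\mapsto z'$ on central projections satisfies $z'B^{**}\cong M_{2N}(zA^{**})$. So it respects the finite type I, I$_\infty$, II$_1$, II$_\infty$ and III parts of $A^{**}$ and $B^{**}$. There is a similar embedding in the other direction.

Lemma 1(b) gives
$$(A\otimes\mathcal K,1-f(A))\simeq(B\otimes\mathcal K,1-f(B)).$$
This isomorphism is assembled from pieces of one embedding and of the inverse of the other. It therefore still respects the last four parts. On the finite type I parts, use Proposition 6 tensored with $\mathcal K$.

We obtain $(A\otimes\mathcal K,1)\simeq(B\otimes\mathcal K,1)$, by an isomorphism that matches the parts of $A^{**}$ and $B^{**}$ of each type I$_n$, II$_1$, II$_\infty$, III.

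Representations of $A$ and of $A\otimes\mathcal K$ correspond through $\pi\mapsto\pi\otimes\mathrm{id}$ and compression by $1\otimes e_{11}$. Both operations are Borel (using Gram–Schmidt) and commute with direct sums and direct integrals. Lemma 2 therefore yields the required t-isomorphism. By Lemma 9 it is a p-isomorphism. ∎

## 6. Proof of Theorem D

### Part 1

Assume $\operatorname{add}(\mathrm{null})=\mathfrak c$. Then a union of fewer than $\mathfrak c$ null sets is null, for every probability measure on a standard Borel space. The same holds for meagre subsets of $[0,1]$, because $\operatorname{add}(\mathrm{null})\le\operatorname{add}(\mathrm{meagre})$ [BJ].

Let $\mathcal I$ and $\mathcal J$ be isomorphic continuous ideals. Below, "type" means I, II or III. If the ideals are t-isomorphic, use the finer list of types instead.

A *chart* in $\mathcal I$ is a Borel field of pairwise disjoint primes of $\mathcal I$, all of one type, on a nonempty standard Borel space, which is regular for every probability measure. By (P1) and (P2), every regular field of primes of $\mathcal I$ over a standard measure space is almost everywhere a countable union of charts.

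Let $P^i$ and $Q$ be charts on $X_i$ and $Y$. Proportionality is a Borel relation between $Y$ and $X_i$ that is one-to-one in both directions. By Lusin–Souslin, it is the graph of a Borel injection $\sigma_i:Y_i\to X_i$, where $Y_i\subset Y$ is Borel. Moreover
$$Q_y=t(y)\odot P^i_{\sigma_i(y)}\qquad(y\in Y_i),$$
with $t$ Borel.

An *atlas* is a family of charts $(P^i)$ with mutually disjoint values such that:

> $(*)$ For every chart $Q$ in $\mathcal I$ and every probability measure $\mu$ on its domain, $\mu$ is concentrated on countably many of the sets $Y_i$.

*Step 1: atlases exist.* Up to Borel isomorphism there are at most $\mathfrak c$ pairs $(Q,\mu)$. Treat them by a recursion of length at most $\mathfrak c$.

At any stage, fewer than $\mathfrak c$ charts have been chosen, and the corresponding sets $Y_i$ are pairwise disjoint. Only countably many have positive measure, and the union of the others is null. So there is a Borel set $Y'$, disjoint from all the $Y_i$, which is conull together with those of positive measure. Add $Q|_{Y'}$ if $Y'$ is nonempty.

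At the end, split each countable chart into one-point charts.

*Step 2: normalization.* Every probability measure on $[0,1]$ is concentrated on a meagre Borel set. The same recursion therefore partitions $[0,1]$ into meagre Borel sets, so that each probability measure is concentrated on countably many pieces.

There are $\mathfrak c$ uncountable pieces. Otherwise their union would be meagre, and its complement would contain a Cantor set. A nonatomic probability measure on that set would vanish on every piece, which is impossible.

Split the countable pieces into points, and split one point off each uncountable piece. The partition now has $\mathfrak c$ uncountable pieces and $\mathfrak c$ singletons.

For each type that has an uncountable chart in the atlas, subdivide one such chart by this partition. Property $(*)$ is preserved. There are only $\mathfrak c$ primes, so for each type the atlas now consists of either

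- $\mathfrak c$ charts on $[0,1]$ and $\mathfrak c$ one-point charts, or
- one-point charts only, one for each proportionality class.

The first case occurs exactly when $\mathcal I$ has a nonzero member of that type with no prime summand. In one direction, integrate an uncountable chart against a nonatomic measure, and use continuity and (P2). In the other, apply $(*)$ to a nonatomic piece of the prime decomposition of such a member.

By (P4), the same case occurs for $\mathcal I$ and $\mathcal J$, with the same cardinalities. So they have atlases $(P^i)$ and $(R^i)$ with the same index set, the same domains $X_i$ and matching types.

*Step 3: the isomorphism.* On each $X_i$, choose a maximal family $(\mu_{i,s})_s$ of mutually singular probability measures. By maximality, every finite measure on $X_i$ is equivalent to a countable sum of restrictions of the $\mu_{i,s}$ to disjoint Borel sets. By (P3), the two atlases define coverings $P$ and $R$ over the direct sum of the spaces $(X_i,\mu_{i,s})$.

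For a chart $Q$ in $\mathcal I$ and a probability measure $\mu$, property $(*)$ gives
$$\int^\oplus Q_y\,d\mu=\bigoplus_i\int^\oplus_{\sigma_i(Y_i)}t(\sigma_i^{-1}x)\odot P^i_x\,d\nu_i(x),\qquad \nu_i=(\sigma_i)_*(\mu|_{Y_i}).\tag{2}$$
So all these integrals lie in the ideal generated by $\boxplus\, P$. By prime decomposition and continuity, that ideal is exactly $\mathcal I$. Similarly, $\boxplus\, R$ generates $\mathcal J$.

By (P3) and (P4), the formula
$$\Psi(\boxplus\, m\odot P)=\boxplus\, m\odot R$$
defines an isomorphism $\mathcal I\to\mathcal J$. It preserves the types in use, because central decomposition does.

The map $\Psi$ sends the right side of (2) to the same expression with $R$ in place of $P$. Taking $\mu$ to be a point mass gives
$$\Psi(Q_y)=t(y)\odot R^i_{\sigma_i(y)}\qquad(y\in Y_i).$$
For general $\mu$, this field is integrable by (P2) and $(*)$, and its integral is $\Psi(\int^\oplus Q_y\,d\mu)$. The same holds for $\Psi^{-1}$. Lemma 9 shows that $\Psi$ is a p-isomorphism. The converse implication holds by definition. ∎

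### Part 2

The two ideals are continuous, and they are isomorphic by [N1, Thm 23.6, Cor. 23.9].

Let $\mathbb T=\mathbb R/\mathbb Z$, with Lebesgue measure. Choose $\theta,\eta$ such that $1,\theta,\eta$ are rationally independent, and a Borel injection $h:\mathbb T^2\to[1,2]$. Define weighted shifts on $\ell^2(\mathbb Z)$ by
$$S_{x,y}\,\delta_k=h(x+k\theta,y+k\eta)\,\delta_{k+1}.$$
Regard them as $N$-tuples by adding zeros. The weights are distinct, so each $S_{x,y}$ is irreducible. Also $S_{x+\theta,y+\eta}\cong S_{x,y}$.

Fix $x$. The only eigenvalue of $|S_{x,y}|$ in $h(\{x\}\times\mathbb T)$ is $h(x,y)$. So the operators $S_{x,y}$, $y\in\mathbb T$, are pairwise inequivalent.

Let $S=\int^\oplus S_{x,y}\,dy$, and let $E\subset\mathbb T$ be Borel. The spectral projection of $|S|$ for the Borel set $h(\{x\}\times E)$ is $1_E\otimes e_{00}$. Summing its conjugates by the powers of the polar part of $S$ gives $1_E\otimes1\in W''(S)$. Hence the field $y\mapsto S_{x,y}$ is regular. By symmetry, so is $x\mapsto S_{x,y}$ for each $y$.

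Suppose that $\Psi$ is a p-isomorphism from the type I ideal onto the ideal of unitaries. Then $\Psi[S_{x,y}]$ is an irreducible unitary, that is, a unimodular scalar $g(x,y)$. By the preceding paragraphs:

- $g$ is Lebesgue measurable in each variable separately;
- $g(x+\theta,y+\eta)=g(x,y)$;
- $g(x,\cdot)$ is injective for every $x$.

We finish with a counting argument of the kind used for strong Fubini theorems (see [CL]). Take a non-null set $W\subset\mathbb T$ of cardinality $\operatorname{non}(\mathrm{null})$.

Fix $y\in W$ and an integer $m\ne0$. Apply Birkhoff's theorem to the ergodic rotation $(x,s)\mapsto(x-\theta,s+\eta)$ of $\mathbb T^2$ and the function $g(x,y)e^{-2\pi ims}$, whose integral is zero. For almost every $x$,
$$\frac1n\sum_{k<n}e^{-2\pi imk\eta}\,g(x-k\theta,y)\longrightarrow0.\tag{3}$$
Since $|W|<\operatorname{cov}(\mathrm{null})$, a single $x$ satisfies (3) for all $y\in W$ and all $m\ne0$. Fix this $x$.

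By invariance, $g(x-k\theta,y)=g(x,y+k\eta)$. So, by Birkhoff's theorem for rotation by $\eta$, the averages in (3) converge for almost every $y$ to
$$e^{2\pi imy}\int_{\mathbb T}g(x,s)e^{-2\pi ims}\,ds.$$
Since $W$ is not null, this holds for some $y\in W$. Thus the $m$-th Fourier coefficient of $g(x,\cdot)$ vanishes for every $m\ne0$. Hence $g(x,\cdot)$ is almost everywhere constant, which contradicts its injectivity. ∎
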